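\documentclass{amsart}

\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{colonequals}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{claim}[equation]{Claim}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\B}{\mathbb B^d}
\newcommand{\Gr}{\mathrm{Gr}(k,\mathbb R^d)}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\bo}{\boldsymbol 0}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bth}{\boldsymbol\theta}
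\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\dd}{\;\mathrm d}

\begin{document}

\title{On separably integrable bodies without symmetry or smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A body $K\subset\R^d$ is locally $k$-separably integrable if the volume of its part lying within a small distance $t$ of a subspace of codimension $k$ is a finite sum of products of a function of the subspace and a function of $t$. Yaskin and Zawalski classified the infinitely smooth origin-symmetric convex bodies with this property. We classify all convex bodies and all star bodies that have it. If $d-k$ is odd, they are the centered Euclidean balls and their halves. If $d-k$ is even, they are the halves of centered ellipsoids and the bodies $\{Q+L\sqrt R\leq 1\}$, where $L$ is a linear form and $Q,R$ are quadratic forms. The last family contains real-analytic strictly convex bodies other than ellipsoids, which answers a question of Yaskin and Zawalski in the negative. We also show that separability of the parallel section function does force an ellipsoid, and we describe the locally separably integrable sets of finite perimeter.
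\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to a lemma in Newton's \emph{Principia} \cite[Book I, Lemma XXVIII]{Newton}, the area that a line cuts off from a smooth oval is never an algebraic function of the line. In contrast, the volume that a hyperplane cuts off from an odd-dimensional ellipsoid is algebraic, and Arnold \cite[1987-14, 1988-13, 1990-27]{Arnold} asked whether there are any other smooth examples. Vassiliev \cite{Vas15} ruled them out in even dimensions, and a recent preprint of Shan \cite{Shan} does so for convex bodies in odd dimensions.

In a parallel line of research, started by Agranovsky \cite{Ag18}, nothing is assumed about the dependence on the direction of the cutting plane, and only the dependence on its distance from the origin is restricted.

\begin{definition}[{cf. \cite[\S 3.5]{Kol}, \cite[Definition 1.1]{KMY}}]
Let $K\subset\R^d$ be compact and let $\Xi$ be an orthonormal $k$-frame, $1\leq k<d$, written as a $d\times k$ matrix. The \emph{$(d-k)$-dimensional parallel section function} of $K$ is
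$$A_{K,\Xi}(\bt)\colonequals\mathcal H^{d-k}(\{\bx\in K:\Xi^\top\bx=\bt\}),\quad\bt\in\R^k.$$
A convex body is \emph{polynomially integrable} if for $k=1$ these functions are, on their supports, polynomials of uniformly bounded degree.
\end{definition}

Agranovsky proved that no smooth body in an even-dimensional space is polynomially integrable. The odd-dimensional case is due to Koldobsky, Merkurjev, and Yaskin for infinitely smooth bodies, and to Yaskin in general:

\begin{theorem}[{\cite[Theorem 3.7]{KMY}, \cite{Yas}}]\label{thm:KMY}
In odd dimensions, every polynomially integrable convex body is an ellipsoid.
\end{theorem}

Yaskin and Zawalski \cite{YZ} then replaced the polynomials by an arbitrary finite-dimensional space of functions. They called the resulting property local $k$-separable integrability (we recall it in \S\ref{sec:statement}) and obtained the following classification:

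\begin{theorem}[{\cite{YZ}}]\label{thm:YZ}
An origin-symmetric, infinitely smooth, locally $k$-separably integrable convex body in $\R^d$ is an ellipsoid when $d-k$ is even and a Euclidean ball when $d-k$ is odd.
\end{theorem}

\noindent Their proof uses both symmetry and smoothness, and they left the non-symmetric case open. Related characterizations of ellipsoids can be found in \cite{Ag24,AKRY} and in the survey \cite{ABKVY}.

\section{Statement of the results}\label{sec:statement}

Our aim is to remove both assumptions from Theorem \ref{thm:YZ}. Throughout, $1\leq k<d$ and $\Gr$ is the Grassmann manifold of $k$-dimensional subspaces. A \emph{convex body} is a compact convex set with non-empty interior, and it need not contain the origin. A \emph{star body} is a set $K=\{\bx:\|\bx\|_K\leq1\}$ whose \emph{Minkowski functional} $\|\cdot\|_K$ is continuous, positively homogeneous of degree $1$ and positive outside the origin.

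\begin{definition}[{cf. \cite[\S 2]{YZ}}]
The \emph{$k$-dimensional isotropic volume function} of a bounded measurable set $K\subset\R^d$ is
$$V_{K,H}(t)\colonequals\mathcal H^d(\{\bx\in K:\mathrm{dist}(\bx,H^\perp)\leq t\}),\quad H\in\Gr.$$
The set $K$ is \emph{locally $k$-separably integrable} if there are $\varepsilon>0$ and functions $a_j,b_j$ such that
\begin{equation}\label{eq:sep}V_{K,H}(t)=\sum_{j=1}^na_j(H)b_j(t)\quad\text{for all $H\in\Gr$ and $0\leq t<\varepsilon$.}\end{equation}
\end{definition}

Since $\Gr$ is compact, this is the same as asking for \eqref{eq:sep} on a neighborhood of $\Gr\times\{0\}$. No regularity of $a_j,b_j$ will be needed.

\begin{remark}
The function $V_{K,H}$ depends only on $\one_K+\one_{-K}$. By a \emph{half} of an origin-symmetric body we mean its intersection with a closed half-space whose boundary passes through the origin. Passing to a half divides $V_{K,H}$ by two, so it preserves \eqref{eq:sep}.
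\end{remark}

The complete classification reads as follows.

\begin{theorem}\label{thm:main}
Let $K\subset\R^d$ be a convex body or a star body.
\begin{enumerate}
\item If $d-k$ is odd, then $K$ is locally $k$-separably integrable if and only if it is a Euclidean ball centered at the origin or a half of such a ball.
\item If $d-k$ is even, then $K$ is locally $k$-separably integrable if and only if it is a half of an ellipsoid centered at the origin or
\begin{equation}\label{eq:family}K=\big\{\bx\in\R^d:Q(\bx)+L(\bx)\sqrt{R(\bx)}\leq1\big\},\end{equation}
where $L$ is a linear form and $Q,R$ are quadratic forms such that $R\geq0$ and $Q>|L|\sqrt R$ outside the origin. For these bodies and small $t$ we have
\begin{equation}\label{eq:poly}V_{K,H}(t)=\sum_{j=0}^{(d-k)/2}a_j(H)t^{k+2j},\quad a_j\in C^\infty(\Gr).\end{equation}
\end{enumerate}
\end{theorem}

The body \eqref{eq:family} is origin-symmetric only if $L\sqrt R=0$, so Theorem \ref{thm:YZ} holds without any smoothness. Without symmetry, its conclusion fails.

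\begin{remark}
An ellipsoid with the origin in its interior can be written as $\{Q_1+2L_1\leq1\}$ with $Q_1$ positive definite and $L_1$ linear. Its Minkowski functional is $L_1+\sqrt{L_1^2+Q_1}$. Hence it is of the form \eqref{eq:family}, and $\|\bx\|_K\|{-\bx}\|_K=Q_1(\bx)$ is a polynomial. Now let $0<c<1$ and consider
\begin{equation}\label{eq:egg}K=\big\{\bx\in\R^d:|\bx|^2+cx_1|\bx|\leq1\big\},\end{equation}
where $|\cdot|$ is the Euclidean norm. Here $\|\bx\|_K^2\|{-\bx}\|_K^2=|\bx|^2(|\bx|^2-c^2x_1^2)$ is not the square of a polynomial, so $K$ is not an ellipsoid. It is a body of revolution with real-analytic boundary. It is also strictly convex, because the Minkowski functional $g(\alpha)=\sqrt{1+c\cos\alpha}$ of its meridian section, restricted to the unit circle, satisfies $4g^3(g+g'')=3g^4+1-c^2>0$. Replacing $x_1|\bx|$ by $x_1|x_1|$ gives a convex body of the form \eqref{eq:family} whose boundary is not $C^2$.
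\end{remark}

Yaskin and Zawalski \cite[\S 2]{YZ} asked whether a bounded domain with infinitely smooth boundary must be an ellipsoid if, for small $t$, the volume $V_{K,H}(t)$ is an algebraic function of finitely many smooth functions of $H$ and finitely many smooth functions of $t$. By \eqref{eq:poly} and \eqref{eq:egg}, whenever $d-k$ is even the answer is negative, already for convex bodies.

The new examples disappear if the variables are separated before averaging over spheres. This gives a generalization of Theorem \ref{thm:KMY} that needs no symmetry.

\begin{theorem}\label{thm:sections}
Let $K\subset\R^d$ be a convex body or a star body. There are $\varepsilon>0$ and functions $a_j,b_j$ such that
\begin{equation}\label{eq:sepA}A_{K,\Xi}(\bt)=\sum_{j=1}^na_j(\Xi)b_j(\bt)\quad\text{for all orthonormal $k$-frames $\Xi$ and $|\bt|<\varepsilon$}\end{equation}
if and only if either $d-k$ is even and $K$ is an ellipsoid with the origin in its interior, or $d-k$ is odd and $K$ is a Euclidean ball centered at the origin.
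\end{theorem}

Our method also applies to sets that are not star-shaped. To describe the outcome, we need one more notion.

\begin{definition}
Origin-symmetric star bodies $K_1\subseteq K_2\subseteq\ldots\subseteq K_n$ form a \emph{hyperbolic nest} if
\begin{equation}\label{eq:nest}N(\bx)\colonequals\prod_{j=1}^n\big(1-\|\bx\|_{K_j}^2\big)\end{equation}
is a polynomial and the numbers $\|\bx\|_{K_j}$ are pairwise different for at least one $\bx$. The \emph{multiplicity function} of the nest is $\one_{K_1}+\ldots+\one_{K_n}$.
\end{definition}

In other words, the $\partial K_j$ are the nested ovaloids of an even real zero polynomial (cf. \cite{HV}). A nest with $n=1$ is a centered ellipsoid.

\begin{theorem}\label{thm:sets}
Let $K\subset\R^d$ be a bounded measurable set.
\begin{enumerate}
\item If $d-k$ is odd, then $K$ is locally $k$-separably integrable if and only if $\one_K+\one_{-K}$ is almost everywhere equal to a radial function.
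\item If $d-k$ is even and $K$ has finite perimeter, then $K$ is locally $k$-separably integrable if and only if $\one_K+\one_{-K}$ is almost everywhere equal to the sum of a radial function and a finite linear combination of multiplicity functions of hyperbolic nests.
\end{enumerate}
\end{theorem}

The following part of the question of Yaskin and Zawalski is not settled here.

\begin{question}
Does their algebraic condition on $V_{K,H}(t)$ force an infinitely smooth \emph{origin-symmetric convex} body to be an ellipsoid?
\end{question}

\begin{remark}
Several of our tools come from earlier work. The passage from $\Gr$ to the sphere by the Fourier and spherical Radon transforms follows \cite{YZ}. Testing against spherical harmonics in order to avoid smoothness is the idea of \cite{Yas}, and the functions $\|\bx\|_K^p\pm\|{-\bx}\|_K^p$ were used in \cite{KMY}. The differential equations and valuations of \cite{YZ} are replaced by Lemma \ref{lem:reg} and Propositions \ref{prop:even} and \ref{prop:odd}.
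\end{remark}

\section{Definitions and basic concepts}

This section collects the standard facts on which the proofs rely.

\begin{notation}
We write $\B(r)$ for the closed ball of radius $r$ centered at the origin. A function $f$ has \emph{parity} $\sigma\in\{0,1\}$ if $f(-\bx)=(-1)^\sigma f(\bx)$. For a set $K$ we put $f_K^\pm\colonequals\one_K\pm\one_{-K}$. We denote by $\mathcal D_\varepsilon$ the space of radial $C^\infty$ functions on $\R^d$ with support in $\{|\bx|<\varepsilon\}$. We fix $\chi\in\mathcal D_1$ with integral $1$ and set $\chi_\delta(\bx)\colonequals\delta^{-d}\chi(\bx/\delta)$. Statements about measurable functions are understood almost everywhere.
\end{notation}

\subsection{Fourier analysis}

As in \cite{Kol}, we put $\hat\phi(\bxi)=\int\phi(\bx)e^{-i\langle\bx,\bxi\rangle}\dd\bx$, and $\langle\hat f,\phi\rangle=\langle f,\hat\phi\rangle$ for a tempered distribution $f$. The spherical Radon transform is injective in the following sense.

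\begin{theorem}[{cf. \cite[Corollary 3.10]{Kol}}]\label{thm:radon}
An even continuous function on $\Sp$ whose integral over $\Sp\cap H$ vanishes for every $H\in\Gr$ is zero.
\end{theorem}

The next fact is the finite speed of propagation for the wave equation, a special case of the Paley--Wiener--Schwartz theorem.

\begin{lemma}[{cf. \cite[Theorem 7.3.1]{Hor}}]\label{lem:wave}
For every $\tau\in\R$ there are radial distributions $E_{0,\tau},E_{1,\tau}$ supported in $\B(|\tau|)$ such that $\hat E_{0,\tau}(\bxi)=\cos(\tau|\bxi|)$ and $\hat E_{1,\tau}(\bxi)=\sin(\tau|\bxi|)/|\bxi|$.
\end{lemma}

We will also use a special case of Carlson's theorem.

\begin{theorem}[{cf. \cite[\S 9.2]{Boas}}]\label{thm:carlson}
Let $G$ be an entire function with $|G(z)|\leq C(1+|z|)^Ce^{C|\mathrm{Re}\,z|}$ for some $C$. If $G(j)=0$ for $j=0,1,2,\ldots$, then $G=0$.
\end{theorem}

\subsection{Spherical harmonics}

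Let $\mathcal Y_l$ be the space of spherical harmonics of degree $l$ on $\Sp$. A \emph{spherical polynomial} is a finite sum $Y=\sum_lY_l$ with $Y_l\in\mathcal Y_l$. We write $(w,Y)\colonequals\int_{\Sp}wY$, and we extend $Y$ to $\R^d\setminus\{\bo\}$ as a positively homogeneous function of degree $0$. Put
$$\lambda_l(z)\colonequals(-i)^l\,\frac{\Gamma(\frac{l+z}2)}{\Gamma(\frac{l+d-z}2)},\quad z>0,$$
where $1/\Gamma$ vanishes at the non-positive integers.

\begin{theorem}[{\cite[Chapter IV, Theorem 4.1]{SW}}]\label{thm:bochner}
If $Y\in\mathcal Y_l$ and $0<z<d$, then
$$\big(|\cdot|^{z-d}Y\big)^\wedge=2^z\pi^{d/2}\lambda_l(z)\,|\cdot|^{-z}Y.$$
\end{theorem}

Outside the origin we have $\Delta(|\bx|^{-z}Y)=(z+l)(z+2-d-l)|\bx|^{-z-2}Y$ for $Y\in\mathcal Y_l$. Together with the functional equation of $\Gamma$, this gives
\begin{equation}\label{eq:lap}\lambda_l(z)\,\Delta^j\big(|\bx|^{-z}Y\big)=(-4)^j\lambda_l(z+2j)\,|\bx|^{-z-2j}Y,\quad\bx\neq\bo.\end{equation}

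\subsection{Polynomials}

The ring $\R[\bx]$ is Noetherian and, being a unique factorization domain, integrally closed. We use the latter property in the following form.

\begin{lemma}\label{lem:closed}
A rational function that is a root of a monic polynomial with coefficients in $\R[\bx]$ is a polynomial.
\end{lemma}

We also need a basic fact from the dimension theory of real algebraic sets.

\begin{lemma}[{cf. \cite[\S\S 2.8--2.9]{BCR}}]\label{lem:codim}
If some polynomials in $\R[\bx]$ have no common non-constant factor, then their common zero set in $\R^d$ is a finite union of smooth submanifolds of dimension at most $d-2$. In particular, its complement is connected.
\end{lemma}

\section{Proof of main theorem}

We first translate separability into a property of the Fourier transform.

\begin{definition}
Let $f$ be a bounded, compactly supported, measurable, integer-valued function of parity $\sigma$, and let $\kappa\colonequals k+\sigma$. For $\phi\in\mathcal D_\varepsilon$ put
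$$U_{f,\phi}(\bth)\colonequals\int_0^\infty\hat f(s\bth)\hat\phi(s\bth)s^{\kappa-1}\dd s,\quad\bth\in\Sp.$$
We say that $f$ has \emph{finite rank} if the space $W_\varepsilon(f)\colonequals\{U_{f,\phi}:\phi\in\mathcal D_\varepsilon\}$ is finite-dimensional for some $\varepsilon>0$.
\end{definition}

Each derivative of $\hat f$ is bounded and $\hat\phi$ is a radial Schwartz function, so $U_{f,\phi}$ is infinitely smooth and has parity $\sigma$. If $f$ is radial, then $U_{f,\phi}$ is constant. Hence subtracting a radial function of the above kind from an even function preserves finite rank.

\begin{lemma}\label{lem:rank}
If a bounded measurable set $K$ satisfies \eqref{eq:sep}, then $f_K^+$ has finite rank. If a compact set $K$ satisfies \eqref{eq:sepA}, then it satisfies \eqref{eq:sep} and $f_K^-$ has finite rank as well.
\end{lemma}

\begin{proof}
Both conditions say that a family of functions spans a finite-dimensional space. We may therefore choose the $b_j$ from this family, so that they are bounded and measurable.

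Let $\phi\in\mathcal D_\varepsilon$. Integrating out $d-k$ variables gives a radial test function $\psi(\bt)=\psi_0(|\bt|)$ on $\R^k$ supported in $\{|\bt|<\varepsilon\}$. If $\Xi$ is an orthonormal basis of $H$, then $\hat\psi(\boldsymbol\eta)=\hat\phi(\Xi\boldsymbol\eta)$, and Fourier inversion yields
\begin{equation}\label{eq:inv}\psi(\Xi^\top\bx)=(2\pi)^{-k}\int_H\hat\phi(\bxi)e^{-i\langle\bx,\bxi\rangle}\dd\bxi.\end{equation}
Integrating \eqref{eq:inv} against $f_K^+$, we get
$$(2\pi)^{-k}\int_{\Sp\cap H}U_{f_K^+,\phi}(\bth)\dd\bth=2\int_K\psi(\Xi^\top\bx)\dd\bx=-2\int_0^\varepsilon\psi_0'(t)V_{K,H}(t)\dd t.$$
By \eqref{eq:sep}, the right-hand side lies in the span of the $a_j(H)$. So $W_\varepsilon(f_K^+)$ is finite-dimensional by Theorem \ref{thm:radon}.

Condition \eqref{eq:sepA} implies \eqref{eq:sep} by integration over $\{|\bt|\leq t\}$. Moreover, differentiating \eqref{eq:inv} with respect to $x_1$ and integrating against $f_K^-$, we get
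$$-i(2\pi)^{-k}\int_{\Sp\cap H}\theta_1U_{f_K^-,\phi}(\bth)\dd\bth=2\sum_{m=1}^k\Xi_{1m}\int_{\R^k}A_{K,\Xi}(\bt)\,\partial_m\psi(\bt)\dd\bt.$$
By \eqref{eq:sepA}, the right-hand side lies in the span of the functions $\Xi_{1m}a_j(\Xi)$. The function $\theta_1U_{f_K^-,\phi}$ is even and determines $U_{f_K^-,\phi}$, so Theorem \ref{thm:radon} applies again.
\end{proof}

The next lemma allows us to assume nothing about the position of the origin. Its last step is a familiar argument for integer-valued functions (cf. \cite{Brezis}).

\begin{lemma}\label{lem:reg}
A function $f$ of finite rank is radial in some ball centered at the origin. In particular, if $f$ is odd, then it vanishes there.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_n$ be an orthonormal basis of $W_\varepsilon(f)\subset L^2(\Sp)$. Write $f=f_1+f_2$, where
$$\hat f_1(s\bth)\colonequals\sum_{j=1}^n\beta_j(s)e_j(\bth),\quad\beta_j(s)\colonequals\int_{\Sp}\hat f(s\bom)\overline{e_j(\bom)}\dd\bom,\quad s>0.$$
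Both $\hat f_1$ and $\hat f_2$ are bounded, square integrable and of parity $\sigma$. The $e_j$ are smooth and $\int_0^\infty|\beta_j|^2s^{d-1}\dd s<\infty$, so Plancherel's theorem gives
\begin{equation}\label{eq:lip}\|f_1\circ O-f_1\|_{L^2(\R^d)}\leq C\|O-I\|,\quad O\in SO(d).\end{equation}
Define $U_{f_1,\phi}$ and $U_{f_2,\phi}$ by the same formula as before. Since $\hat\phi$ is radial, $U_{f_1,\phi}$ is the orthogonal projection of $U_{f,\phi}$ onto $W_\varepsilon(f)$, which is $U_{f,\phi}$ itself. Thus
\begin{equation}\label{eq:U2}U_{f_2,\phi}=0\quad\text{for all $\phi\in\mathcal D_\varepsilon$.}\end{equation}

We claim that on $B\colonequals\B(\varepsilon/4)$ the function $f_2$ coincides with a function that is smooth on $\R^d$. The inverse Fourier transform of $|\bxi|^{d-k}$ is radial and homogeneous of degree $k-2d$, so outside the origin it is a multiple, possibly zero, of $|\bx|^{k-2d}$. A radial cut-off splits it into a radial distribution $T$ supported in $\B(\varepsilon/2)$ and a smooth function that is integrable with all its derivatives. Therefore
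$$|\bxi|^{d-k}=\hat T(\bxi)+h(\bxi),$$
where $h$ is bounded and decays faster than any power of $|\bxi|$. For $\bx\in B$ and $\delta<\varepsilon/4$ we write
$$(2\pi)^d(f_2*\chi_\delta)(\bx)=\int_{\R^d}\hat f_2(\bxi)\hat\chi_\delta(\bxi)\big(\hat T(\bxi)+h(\bxi)\big)|\bxi|^{k-d}e^{i\langle\bx,\bxi\rangle}\dd\bxi.$$
By parity, the exponential may be replaced by $\cos\langle\bx,\bxi\rangle$ if $\sigma=0$ and by $i\sin\langle\bx,\bxi\rangle$ if $\sigma=1$. At $\bxi=s\bth$ this equals $(is)^\sigma\hat E_{\sigma,\langle\bx,\bth\rangle}(s\bth)$, in the notation of Lemma \ref{lem:wave}. In polar coordinates, the term containing $\hat T$ thus becomes
$$i^\sigma\int_{\Sp}U_{f_2,\phi_{\bth}}(\bth)\dd\bth,\quad\text{where }\phi_{\bth}\colonequals E_{\sigma,\langle\bx,\bth\rangle}*T*\chi_\delta\in\mathcal D_\varepsilon,$$
and it vanishes by \eqref{eq:U2}. Letting $\delta\to0$, we find that on $B$ the function $f_2$ equals the inverse Fourier transform of $\hat f_2h|\bxi|^{k-d}$. The latter function is integrable against every polynomial, and the claim follows.

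Combining the claim with \eqref{eq:lip} and using that $f$ is integer-valued, we obtain
$$\|f\circ O-f\|_{L^1(B)}\leq\|f\circ O-f\|_{L^2(B)}^2\leq C'\|O-I\|^2.$$
Write a given rotation as $O=e^X$ with $X$ skew-symmetric. By the triangle inequality,
$$\|f\circ O-f\|_{L^1(B)}\leq m\|f\circ e^{X/m}-f\|_{L^1(B)}\leq C'm\|e^{X/m}-I\|^2\to0\quad\text{as $m\to\infty$.}$$
Hence on $B$ the function $f$ is equal to its average over $SO(d)$.
\end{proof}

All the non-radial examples come from the following proposition. Summing over the roots on a line is a classical device in the theory of hyperbolic polynomials and their lacunas (see \cite{Vas02}).

\begin{proposition}\label{prop:nest}
Let $d-k$ be even and let $K_1\subseteq\ldots\subseteq K_n$ be a hyperbolic nest with $\B(r)\subseteq K_1$. Then $\sum_jV_{K_j,H}(t)$ has the form \eqref{eq:poly} for $0\leq t<r$.
\end{proposition}

\begin{proof}
Up to sign, the homogeneous components of the polynomial $N$ in \eqref{eq:nest} are the elementary symmetric functions of the $\|\bx\|_{K_j}^2$. Hence $N$ has degree $2n$, its top component $N_{2n}$ vanishes only at the origin, and
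$$\Theta(\bx)\colonequals\prod_{j<m}\big(\|\bx\|_{K_j}^2-\|\bx\|_{K_m}^2\big)^2$$
is a non-zero homogeneous polynomial. Every non-constant factor of $\Theta$ vanishes at the origin, whereas $N(\bo)=1$. By Lemma \ref{lem:codim}, the set $Z\colonequals\{N=\Theta=0\}$ has dimension at most $d-2$. It contains $\partial K_j\cap\partial K_m$ for all $j\neq m$.

Fix $H$ and consider the lines $\bu+\R\bom$, where $\bu\in H$, $|\bu|<r$ and $\bom\in\Sp\cap H^\perp$. The pairs $(\bu,\bom)$ form a manifold of dimension $d-1$. We have $\bu\notin Z$, and any other point of the line determines $(\bu,\pm\bom)$ in a smooth way. So almost every such line misses $Z$. On a line that does, each of the two rays from $\bu$ meets each $\partial K_j$, and different boundaries are met at different points. This already gives $2n$ distinct roots $s_1,\ldots,s_{2n}$ of the polynomial $s\mapsto N(\bu+s\bom)$, whose degree is $2n$. Hence each ray meets each $\partial K_j$ exactly once. As $d-k$ is even, polar coordinates in $\bu+H^\perp$ give
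$$\sum_{j=1}^n\mathcal H^{d-k}\big(K_j\cap(\bu+H^\perp)\big)=\frac1{2(d-k)}\int_{\Sp\cap H^\perp}\sum_{m=1}^{2n}s_m(\bu,\bom)^{d-k}\dd\bom$$
for almost every $\bu$. The leading coefficient of $N(\bu+s\bom)$ is $N_{2n}(\bom)\neq0$, and the coefficient of $s^{2n-m}$ has degree at most $m$ in $\bu$. By Newton's identities, the integrand is a polynomial in $\bu$ of degree at most $d-k$, whose coefficients are smooth functions of $\bom\in\Sp$ independent of $H$. It remains to integrate over $\bu\in H\cap\B(t)$, which removes the terms of odd degree.
\end{proof}

The rest of the argument has three steps. We first derive linear equations for the moments of a function of finite rank. We then solve them, separately for each parity of $d-k$. In the last step we read off the shape of the body.

\subsection{Constructing the system of moment equations}\label{sec:moments}

Let $f$ be a function of finite rank and parity $\sigma$ that vanishes outside $\{a\leq|\bx|\leq b\}$, where $0<a<b$, and assume that $\kappa=k+\sigma<d$. Fix $\varepsilon$ such that $W\colonequals W_\varepsilon(f)$ is finite-dimensional. For a spherical harmonic $Y$ define the entire function
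$$M_Y(z)\colonequals\int_{\R^d}f(\bx)|\bx|^{-z}Y(\bx)\dd\bx.$$

Let $\mathcal Y^\sigma$ be the space of spherical polynomials of parity $\sigma$, and let $W^\perp\subseteq\mathcal Y^\sigma$ consist of those $Y$ for which $(w,Y)=0$ for all $w\in W$. A linear functional that vanishes on the common kernel of finitely many functionals is their linear combination. Thus
\begin{equation}\label{eq:dual}\text{a linear functional on $\mathcal Y^\sigma$ vanishes on $W^\perp$ if and only if it equals $(w,\cdot)$ for some $w\in W$.}\end{equation}

Take $\phi=\Delta^j\chi_\delta$ with $\delta<\min(a,\varepsilon)$, and let $Y\in\mathcal Y_l$. The test function $f*\chi_\delta$ vanishes near the origin. So Theorem \ref{thm:bochner}, integration by parts and \eqref{eq:lap} give
\begin{align*}(U_{f,\phi},Y)&=\int_{\R^d}\big(\Delta^j(f*\chi_\delta)\big)^\wedge(\bxi)\,|\bxi|^{\kappa-d}Y(\bxi)\dd\bxi\\
&=2^\kappa\pi^{d/2}(-4)^j\lambda_l(\kappa+2j)\int_{\R^d}(f*\chi_\delta)(\bx)\,|\bx|^{-\kappa-2j}Y(\bx)\dd\bx.\end{align*}
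As $\delta\to0$, the last integral tends to $M_Y(\kappa+2j)$. The functionals $(U_{f,\phi},\cdot)$ vanish on $W^\perp$, and so does their pointwise limit. By \eqref{eq:dual}, for every integer $j\geq0$ there is $w_j\in W$ such that
\begin{equation}\label{eq:system}(w_j,Y)=\lambda_l(\kappa+2j)M_Y(\kappa+2j)\quad\text{for all $Y\in\mathcal Y_l$, $l\equiv\sigma\pmod2$.}\end{equation}

\subsection{Solving the system of moment equations}

In both cases, the solution comes from the zeros of the multipliers.

\begin{proposition}\label{prop:even}
Let $d-k$ be even and let $f$ be a function of finite rank and parity $\sigma$ that vanishes near the origin. Then for all sufficiently large integers $p\equiv\sigma\pmod2$ the function
\begin{equation}\label{eq:Pp}P_p(\bx)\colonequals p\int_0^\infty f(r\bx)r^{-p-1}\dd r\end{equation}
is almost everywhere equal to a homogeneous polynomial of degree $p$, possibly zero.
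\end{proposition}

\begin{proof}
Here $\kappa\leq k+1<d$, so \S\ref{sec:moments} applies. The subspaces of $W$ orthogonal to $\mathcal Y_0\oplus\ldots\oplus\mathcal Y_l$ decrease with $l$ and have trivial intersection. Since $\dim W<\infty$, the one with some index $l_0$ is trivial.

Let $p\geq\max(l_0,1)$ have parity $\sigma$, and choose $j$ so that $\kappa+2j=d+p$. For $l\equiv\sigma\pmod2$ the number
$$\lambda_l(d+p)=(-i)^l\,\frac{\Gamma(\frac{l+d+p}2)}{\Gamma(\frac{l-p}2)}$$
vanishes if and only if $l\leq p$. By \eqref{eq:system}, the function $w_j$ is orthogonal to all harmonics of degree at most $p$, whence $w_j=0$. Using \eqref{eq:system} again, we get $(P_p,Y)=pM_Y(d+p)=0$ for all $Y\in\mathcal Y_l$ with $l>p$. So on the sphere $P_p=\sum Y_l$, where $Y_l\in\mathcal Y_l$, $l\leq p$ and $l\equiv p\pmod2$. By homogeneity, $P_p(\bx)=\sum|\bx|^{p-l}\cdot|\bx|^lY_l(\bx)$, which is a polynomial.
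\end{proof}

For odd $d-k$ the multipliers in \eqref{eq:system} never vanish, and the zeros appear only after analytic continuation. The outcome is a unique continuation property, similar in spirit to the one known for the X-ray transform \cite{IM}.

\begin{proposition}\label{prop:odd}
If $d-k$ is odd, then every even function $f$ of finite rank is radial.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:reg}, after subtracting a radial function we may assume that $f$ vanishes near the origin. Then \S\ref{sec:moments} applies with $\kappa=k$. For even $l$ and $z=k+2j$ we have $\lambda_l(z)=\lambda_0(z)q_l(z)$, where
$$q_l(z)\colonequals\prod_{\nu=0}^{l/2-1}\frac{z+2\nu}{z-d-2\nu}.$$
Since $d-k$ is odd, these points are not poles of $q_l$, and $\lambda_0(k+2j)\neq0$. For $Y=\sum_lY_l\in\mathcal Y^0$ put
$$\Lambda_z(Y)\colonequals\sum_lq_l(z)M_{Y_l}(z).$$

If $Y\in W^\perp$, then $\Lambda_{k+2j}(Y)=0$ for all $j\geq0$ by \eqref{eq:system}. The function $f$ is supported in a spherical shell, so $|M_{Y_l}(z)|\leq Ce^{C|\mathrm{Re}\,z|}$. After clearing denominators, Theorem \ref{thm:carlson} applies to $z\mapsto\Lambda_{k+2z}(Y)$ and shows that $\Lambda_z(Y)$ vanishes identically. In particular, $\Lambda_{-2m}$ vanishes on $W^\perp$ for every integer $m\geq0$. By \eqref{eq:dual}, there is $v_m\in W$ such that
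\begin{equation}\label{eq:vm}(v_m,Y)=q_l(-2m)M_Y(-2m)\quad\text{for all $Y\in\mathcal Y_l$, $l$ even.}\end{equation}

Now $q_l(-2m)=0$ if and only if $l>2m$. Hence each $v_m$ is a spherical polynomial. The spherical polynomials contained in the finite-dimensional space $W$ have degrees bounded by some $l_0$. So if $Y\in\mathcal Y_l$ with $l>l_0$ even, then \eqref{eq:vm} gives
$$0=M_Y(-2m)=\int_a^br^{2m+d-1}\big(f(r\,\cdot),Y\big)\dd r\quad\text{for all $m\geq l/2$.}$$
Polynomials in $r^2$ are dense in $C[a,b]$, whence $(f(r\,\cdot),Y)=0$ for almost every $r$. It follows that for almost every $r$ the function $f(r\,\cdot)$ is a spherical polynomial of degree at most $l_0$. It takes integer values and $\Sp$ is connected, so it is constant.
\end{proof}

\subsection{Recovering the body}

The shape of \eqref{eq:family} is explained by the following elementary fact.

\begin{claim}\label{clm:odd}
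Let $D:\R^d\to\R$ be a continuous odd function such that $D^2$ is a homogeneous polynomial of degree $4$ or zero. Then $D=L\sqrt R$ for a linear form $L$ and a quadratic form $R\geq0$.
\end{claim}

\begin{proof}
We may assume that $G\colonequals D^2$ is not zero. The function $D$ takes both signs, so $\{G\neq0\}$ is disconnected. Since $G\geq0$, its gradient vanishes on $\{G=0\}$. If $G$ were square-free, then $G,\partial_1G,\ldots,\partial_dG$ would have no common factor, contrary to Lemma \ref{lem:codim}. Thus $G=L^2R$, where $L$ is an irreducible form of degree $1$ or $2$ and $R\geq0$.

Suppose that $\deg L=2$, so that $R$ is a positive constant. Being odd, $D$ has a non-trivial zero in every two-dimensional subspace, and then so does $L$. Hence both indices of inertia of $L$ are at most $1$, and $L$ is a product of linear forms, a contradiction. So $L$ is linear and $R$ is quadratic.

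The sign of $D$ is constant on each component of $\Omega\colonequals\{L>0,\ R\neq0\}$, and by oddness and continuity $D$ is determined by its values on $\Omega$. The zero set of $R$ is a linear subspace. Hence $\Omega$ is connected, and $D=\pm L\sqrt R$, unless $R=M^2$ for a linear form $M$ independent of $L$. In that case $\Omega$ has two components. If the signs of $D$ on them agree, then $D=\pm L\sqrt{M^2}$, and otherwise $D=\pm M\sqrt{L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We check first that the listed bodies are locally $k$-separably integrable. For a centered ball, $V_{K,H}$ does not depend on $H$. Let $d-k$ be even and let $K$ be given by \eqref{eq:family}. If $L\sqrt R=0$, then $K$ is a centered ellipsoid, that is, a nest with $n=1$. Otherwise $K\cap-K\subseteq K\cup-K$ is a hyperbolic nest with $N=(1-Q)^2-L^2R$ and multiplicity function $f_K^+$. In both cases Proposition \ref{prop:nest} gives \eqref{eq:poly}. For the halves, we divide by two.

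Conversely, let $K$ be locally $k$-separably integrable. By Lemma \ref{lem:rank}, the function $f_K^+$ has finite rank.

\smallskip
\emph{Case 1: $K$ is a star body.} This includes all convex bodies with the origin in the interior. Put $\alpha(\bx)\colonequals\|\bx\|_K^2$ and $\beta(\bx)\colonequals\|{-\bx}\|_K^2$.

If $d-k$ is odd, then $f_K^+$ is radial by Proposition \ref{prop:odd}. So the star bodies $K\cap-K=\{f_K^+=2\}$ and $K\cup-K=\{f_K^+\geq1\}$ are centered balls, that is, $\max(\alpha,\beta)$ and $\min(\alpha,\beta)$ are constant on $\Sp$. The odd continuous function $\alpha-\beta$ vanishes somewhere on $\Sp$. Hence the two constants agree and $K$ is a centered ball.

If $d-k$ is even, choose $a>0$ with $\B(a)\subseteq K$ and apply Proposition \ref{prop:even} to $f=f_K^+-2\cdot\one_{\B(a)}$. Here
$$P_{2m}=2a^{-2m}|\bx|^{2m}-\alpha^m-\beta^m,$$
so $T_m\colonequals\alpha^m+\beta^m$ is a polynomial for all large $m$. By continuity, this holds everywhere. Then $(\alpha\beta)^m=(T_m^2-T_{2m})/2$ is a polynomial for all large $m$. The function $\alpha\beta$ is a quotient of two consecutive powers, so it is rational, and by Lemma \ref{lem:closed} it is a polynomial. Further,
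$$\alpha+\beta=\frac{T_{m+1}+\alpha\beta T_{m-1}}{T_m}$$
is rational. The power sum $T_m$ is a polynomial in $\alpha+\beta$ and $\alpha\beta$, monic in the former, so $\alpha+\beta$ is a polynomial too. By homogeneity, $Q\colonequals(\alpha+\beta)/2$ is a quadratic form. The odd continuous function $D\colonequals(\alpha-\beta)/2$ satisfies $D^2=Q^2-\alpha\beta$. Claim \ref{clm:odd} now gives $\alpha=Q+L\sqrt R$ and $\beta=Q-L\sqrt R$. Both are positive outside the origin, so $K$ is of the form \eqref{eq:family}.

\smallskip
\emph{Case 2: $K$ is convex and the origin is not in its interior.} Then $K\subseteq\{M\geq0\}$ for a non-zero linear form $M$. The function $f_K^+$ is almost everywhere the indicator of $E\colonequals K\cup-K$, and $E$ is its essential support.

If $d-k$ is odd, then $E$ is invariant under rotations by Proposition \ref{prop:odd}. Let $b\colonequals\max_{\bx\in K}|\bx|$. Then $E$ contains the sphere of radius $b$, so $K$ contains the part of this sphere where $M>0$. Being closed and convex, $K$ equals $\B(b)\cap\{M\geq0\}$.

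Let $d-k$ be even. Suppose that $\bo\notin K$. Then Proposition \ref{prop:even} applies to $f=f_K^+$. Since $K$ is bounded and strictly separated from the origin, the lines through the origin that miss $K$ cover a non-empty open set. On this set the polynomial $P_{2m}$ vanishes, whereas it is positive almost everywhere in $K$, a contradiction. So $\bo\in K$ and $E$ is star-shaped. By Lemma \ref{lem:reg}, the set $E$ is invariant under rotations near the origin, and hence contains a ball $\B(a)$. Put $\gamma(\bx)\colonequals\min\{s^2:\bx\in sE,\ s\geq0\}$. This measurable function lies between two positive multiples of $|\bx|^2$. For $f=\one_E-\one_{\B(a)}$ we have $P_{2m}=a^{-2m}|\bx|^{2m}-\gamma^m$, so $\gamma^m$ is almost everywhere a polynomial for all large $m$. As above, Lemma \ref{lem:closed} shows that $\gamma$ is almost everywhere a positive definite quadratic form $Q$. The convex bodies $K$ and $\{Q\leq1,\ M\geq0\}$ thus differ by a null set, so they are equal.
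\end{proof}

\section{Proofs of the remaining theorems}

\subsection{Eliminating the non-ellipsoidal solutions}

Once $f_K^-$ is available, the proof ends along the lines of \cite[Theorem 3.7]{KMY}.

\begin{proof}[Proof of Theorem \ref{thm:sections}]
For a centered ball, $A_{K,\Xi}$ does not depend on $\Xi$. For an ellipsoid containing $\B(\varepsilon)$ and for $|\bt|<\varepsilon$, the function $A_{K,\Xi}(\bt)$ is a quadratic polynomial in $\bt$ raised to the power $(d-k)/2$. So the listed bodies satisfy \eqref{eq:sepA}.

Conversely, assume \eqref{eq:sepA}. By Lemma \ref{lem:rank}, the body $K$ is one of those in Theorem \ref{thm:main}, and $f_K^-$ has finite rank. By Lemma \ref{lem:reg}, the function $f_K^-$ vanishes near the origin, which excludes the halves. This settles the case of odd $d-k$.

Let $d-k$ be even, and put $g(\bx)\colonequals\|\bx\|_K$ and $\check g(\bx)\colonequals\|{-\bx}\|_K$. By \eqref{eq:family}, both $g^2+\check g^2$ and $g^2\check g^2$ are polynomials. By Proposition \ref{prop:even} applied to $f_K^-$, so is $P_p=\check g^p-g^p$ for some odd $p$. Then $2(g\check g)^p=g^{2p}+\check g^{2p}-P_p^2$ is a polynomial. As $p$ is odd, $g\check g$ is rational, and by Lemma \ref{lem:closed} it is a positive definite quadratic form. The quotient $(g^p-\check g^p)/(g-\check g)$ is a symmetric form of even degree in $g,\check g$ with positive coefficients. It is therefore a polynomial in $(g+\check g)^2$ and $g\check g$, and so a non-zero element of $\R[\bx]$. Thus $g-\check g$ is rational. Its square is a polynomial, so it is a linear form. We conclude that
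$$K=\{(1-g)(1+\check g)\geq0\}=\{g\check g+(g-\check g)\leq1\}$$
is an ellipsoid.
\end{proof}

\subsection{Passing to general sets}

A line may now cross the boundary many times, so we need a statement about longer power sums.

\begin{lemma}\label{lem:sums}
Let $\zeta_1,\ldots,\zeta_n$ be distinct non-zero elements of a field $F\supseteq\R(\bx)$, and let $c_1,\ldots,c_n$ be non-zero integers. Suppose that $S_m\colonequals\sum_jc_j\zeta_j^m\in\R[\bx]$ for all $m\geq m_0$. Then for every $c$ the polynomial
$$\mu_c(y)\colonequals\prod_{j:\,c_j=c}(y-\zeta_j)$$
has coefficients in $\R[\bx]$.
\end{lemma}

\begin{proof}
Inverting a Vandermonde matrix, we find $\eta_{j\nu}\in F$, independent of $m$, such that $\zeta_j^m=\sum_{\nu=0}^{n-1}\eta_{j\nu}S_{m+\nu}$. So the ring $\R[\bx][\zeta_j]$ is contained in the $\R[\bx]$-module generated by the elements $\zeta_j^{-m_0}\eta_{j\nu}$. Since $\R[\bx]$ is Noetherian, $\zeta_j$ is integral over $\R[\bx]$.

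Take a finite Galois extension of $\R(\bx)$ containing all the $\zeta_j$, and let $\tau$ be an element of its Galois group. Then $\sum_jc_j\tau(\zeta_j)^m=\sum_jc_j\zeta_j^m$ for $m\geq m_0$. Geometric sequences with distinct non-zero ratios are linearly independent, so $\tau$ permutes the $\zeta_j$ and preserves their weights $c_j$. Hence the coefficients of $\mu_c$ lie in $\R(\bx)$. They are integral over $\R[\bx]$, and Lemma \ref{lem:closed} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
The number $2V_{K,H}(t)$ is the integral of $f_K^+$ over $\{\mathrm{dist}(\bx,H^\perp)\leq t\}$, and a radial summand contributes a function of $t$ alone. Together with Proposition \ref{prop:nest}, this proves sufficiency in both parts. Necessity in part (1) follows from Lemma \ref{lem:rank} and Proposition \ref{prop:odd}.

It remains to prove necessity in part (2). By Lemmas \ref{lem:rank} and \ref{lem:reg}, for small $a>0$ the function $f\colonequals f_K^+\one_{\{|\bx|>a\}}$ differs from $f_K^+$ by a radial function and has finite rank. Choose $b>a$ with $K\subseteq\B(b)$. For $\bx\neq\bo$, the function $f_{\bx}(y)\colonequals f(y^{-1/2}\bx)$, $y>0$, is supported in $I_{\bx}\colonequals[|\bx|^2/b^2,|\bx|^2/a^2]$. Substituting $y=r^{-2}$ in \eqref{eq:Pp}, we obtain from Proposition \ref{prop:even} polynomials $S_m$, $m\geq m_0\geq1$, such that
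\begin{equation}\label{eq:Sm}S_m(\bx)=\int_0^\infty f_{\bx}(y)\,my^{m-1}\dd y\quad\text{for almost every $\bx$.}\end{equation}
By the Weierstrass theorem, these moments determine $f_{\bx}$ among bounded functions with bounded support.

\smallskip
\emph{The jumps are algebraic.} The function $f$ has bounded variation. By the slicing theorem \cite[\S 3.11]{AFP}, applied in polar coordinates, so does its restriction to almost every ray. As $f$ is integer-valued, almost every $f_{\bx}$ is a step function,
$$f_{\bx}=\sum_{j=1}^nc_j\one_{(0,\zeta_j(\bx)]},\quad0<\zeta_1(\bx)<\ldots<\zeta_n(\bx),\quad c_j\in\mathbb Z\setminus\{0\}.$$
There are countably many choices of $(n,c_1,\ldots,c_n)$, so one of them occurs, together with \eqref{eq:Sm}, on a set $X$ of positive outer measure. On $X$ we have
\begin{equation}\label{eq:prony}S_m=\sum_{j=1}^nc_j\zeta_j^m,\quad m\geq m_0.\end{equation}
If $n=0$, then all the $S_m$ vanish and $f=0$. Let $n\geq1$. The coefficients of $\prod_j(y-\zeta_j)=y^n+\sum_{\nu<n}\gamma_\nu y^\nu$ solve the linear system
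$$S_{m+n}+\sum_{\nu=0}^{n-1}\gamma_\nu S_{m+\nu}=0,\quad m_0\leq m<m_0+n,$$
whose determinant is $\prod_jc_j\zeta_j^{m_0}\prod_{j<j'}(\zeta_j-\zeta_{j'})^2\neq0$. So on $X$ the $\gamma_\nu$ agree with rational functions whose denominators have no zeros in $X$. Choose a point of $X$ all of whose neighborhoods meet $X$ in sets of positive outer measure. The roots $\zeta_j$ are simple, so by the implicit function theorem they extend from $X$ to real-analytic functions on a small ball around this point. The zero set of a non-zero analytic function is null, so \eqref{eq:prony} holds on the whole ball.

We apply Lemma \ref{lem:sums} in the field of fractions of the analytic functions on this ball. It gives polynomials $\mu_c(\bx,y)$, $c\in\{c_1,\ldots,c_n\}$, monic in $y$, such that
\begin{equation}\label{eq:global}S_m(\bx)=\sum_cc\sum_{\mu_c(\bx,\zeta)=0}\zeta^m,\quad m\geq m_0,\end{equation}
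where complex roots are counted with multiplicity. Both sides are polynomials in $\bx$, so \eqref{eq:global} holds on all of $\R^d$. The discriminant and the constant term of $\prod_c\mu_c(\bx,\cdot)$ are non-zero polynomials. Hence for almost every $\bx$ the $n$ roots in \eqref{eq:global} are distinct and non-zero.

\smallskip
\emph{The roots are real.} Fix such an $\bx$ for which \eqref{eq:Sm} holds. Expanding in powers of $1/z$ and comparing \eqref{eq:Sm} with \eqref{eq:global}, we see that for large $|z|$ the function
$$\sum_c\sum_{\mu_c(\bx,\zeta)=0}\frac c{z-\zeta}-\int_{I_{\bx}}\frac{f_{\bx}(y)}{(z-y)^2}\dd y$$
is a polynomial in $1/z$. The integral is holomorphic on the connected set $\mathbb C\setminus I_{\bx}$, so all the roots lie in $I_{\bx}$. Comparing the moments once more, we get
\begin{equation}\label{eq:step}f_{\bx}=\sum_cc\sum_{\mu_c(\bx,\zeta)=0}\one_{(0,\zeta]}=-\sum_cc\sum_{\mu_c(\bx,\zeta)=0}\one_{[\zeta,\infty)}\end{equation}
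almost everywhere. The second equality holds because $f_{\bx}$ vanishes near $0$, so that the weights add up to zero.

By continuity, the roots of $\mu_c(\bx,\cdot)$ lie in $I_{\bx}$ for every $\bx\neq\bo$. Listed in decreasing order, they are positive continuous functions of $\bx$. Since $f_{t\bx}(y)=f_{\bx}(y/t^2)$ for $t\neq0$, formula \eqref{eq:step} and continuity show that they are even and homogeneous of degree $2$. They are therefore the squared Minkowski functionals of origin-symmetric star bodies $K_{c,1}\subseteq K_{c,2}\subseteq\ldots$, which form a hyperbolic nest with $N(\bx)=\mu_c(\bx,1)$. In these terms \eqref{eq:step} reads $f=-\sum_cc\sum_j\one_{K_{c,j}}$, as required.
\end{proof}

\begin{remark}
Some finiteness assumption is needed in part (2). Let $E$ be a centered ellipsoid other than a ball, let $1<r_1<r_2<\ldots<2$, and put $K=\bigcup_j(r_{2j}E\setminus r_{2j-1}E)$. By Proposition \ref{prop:nest}, on a fixed interval $[0,\varepsilon)$ each $V_{K,H}$ is a limit of polynomials of degree at most $d$, so $K$ is locally $k$-separably integrable. However, the difference between the restrictions of $\one_K$ to two generic rays has infinitely many jumps, which finitely many nests cannot produce.
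\end{remark}

\begin{thebibliography}{99}

\bibitem{Ag18} M. Agranovsky, \emph{On polynomially integrable domains in Euclidean spaces}, in: Complex Analysis and Dynamical Systems, Trends Math., Birkh\"auser, 2018, 1--21.

\bibitem{Ag24} M. Agranovsky, \emph{Convex bodies with algebraic section volume functions}, arXiv:2409.19373.

\bibitem{ABKVY} M. Agranovsky, J. Boman, A. Koldobsky, V. Vassiliev, and V. Yaskin, \emph{Algebraically integrable bodies and related properties of the Radon transform}, arXiv:2212.07510.

\bibitem{AKRY} M. Agranovsky, A. Koldobsky, D. Ryabogin, and V. Yaskin, \emph{An analog of polynomially integrable bodies in even-dimensional spaces}, arXiv:2211.12693.

\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{Arnold} V. I. Arnold, \emph{Arnold's Problems}, Springer, 2004.

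\bibitem{Boas} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.

\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Brezis} H. Brezis, \emph{How to recognize constant functions. Connections with Sobolev spaces}, Russian Math. Surveys \textbf{57} (2002), 693--708.

\bibitem{HV} J. W. Helton and V. Vinnikov, \emph{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. \textbf{60} (2007), 654--674.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{IM} J. Ilmavirta and K. M\"onkk\"onen, \emph{Unique continuation of the normal operator of the X-ray transform and applications in geophysics}, arXiv:1909.05585.

\bibitem{Kol} A. Koldobsky, \emph{Fourier Analysis in Convex Geometry}, American Mathematical Society, 2005.

\bibitem{KMY} A. Koldobsky, A. Merkurjev, and V. Yaskin, \emph{On polynomially integrable convex bodies}, Adv. Math. \textbf{320} (2017), 876--886.

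\bibitem{Newton} I. Newton, \emph{Philosophiae Naturalis Principia Mathematica}, London, 1687.

\bibitem{Shan} J. Shan, \emph{Algebraically integrable smooth convex bodies}, arXiv:2610.19660.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{Vas02} V. A. Vassiliev, \emph{Applied Picard--Lefschetz Theory}, American Mathematical Society, 2002.

\bibitem{Vas15} V. A. Vassiliev, \emph{Newton's lemma XXVIII on integrable ovals in higher dimensions and reflection groups}, Bull. London Math. Soc. \textbf{47} (2015), 290--300.

\bibitem{Yas} V. Yaskin, \emph{An extension of polynomial integrability to dual quermassintegrals}, arXiv:1803.00199.

\bibitem{YZ} V. Yaskin and B. Zawalski, \emph{On separably integrable symmetric convex bodies}, Adv. Math. \textbf{441} (2024), 109527; arXiv:2306.17127.

\end{thebibliography}

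\end{document}
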